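\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{The Rate-Cost Region of Multi-Sensor LQG Control:\\ A Convex Lower Bound and Its Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks how many bits $k$ separately encoded sensors must send to the controller of a finite-horizon linear quadratic Gaussian (LQG) plant. Li, Tanaka, and Kim gave a directed information lower bound and showed that linear policies minimize it when the sensors jointly determine the state. We remove this hypothesis and compute their bound by a semidefinite program (SDP). We then prove a stronger SDP bound, which can be larger by a factor approaching $k$. We compare it with the rates achievable by coding across independent copies of the plant, without delay or feedback. For identical sensors with independent noises, it gives the exact minimum sum rate. For degraded sensors with independent noises, it gives the whole rate region within $O(mk\log k)$ bits per encoder and step, where $m$ is the number of control inputs. Examples show that degradedness cannot be dropped, and that linear policies do not suffice for a tighter bound proposed by Li, Tanaka, and Kim.
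\end{abstract}

\section{Introduction}

We consider an LQG plant watched by $k$ linear sensors. Each sensor has its own encoder, which sends one binary codeword per step to a common controller. The goal is to find the rates at which a given quadratic cost can be met.

The case of one encoder is well understood. Gorbunov and Pinsker \cite{GP} introduced the causal rate-distortion function, and Tatikonda et al.\ \cite{TSM} connected it to control. Silva et al.\ \cite{SDO} approached the directed information bound by dithered quantization. Tanaka et al.\ \cite{TEM} proved that linear policies minimize the bound and computed it by an SDP. Sabag et al.\ \cite{STKH} added side information at the controller. Li and Kim \cite{LK} allowed both side information and partial observation, and obtained a convex program for scalar systems.

Less is known for several encoders. The static scalar CEO problem was solved by Oohama \cite{Ooh} and Prabhakaran et al.\ \cite{PTR}, and static vector outer bounds appear in \cite{WCW,EU}. Kostina and Hassibi \cite{KH} formulated a causal CEO problem for many copies of an uncontrolled source. They gave a steady-state sum-rate formula for a scalar source and possibly unequal sensors. Jung et al.\ \cite{JPCT} treated rate allocation with feedback by a nonconvex program. The closest work is that of Li, Tanaka, and Kim \cite{LTK}. They lower bounded each partial sum of rates by a causally conditioned directed information. Their main theorem says that linear policies minimize one weighted combination of these terms, provided the sensors jointly determine the state. They left open an SDP for several sensors and the sufficiency of linear policies for a tighter bound, and they proved no achievability result. Our contributions are the following.

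\begin{itemize}
\item Theorem \ref{thm:lb} gives a stronger lower bound, which remains valid with feedback to the encoders.
\item Theorem \ref{thm:linear} proves the main theorem of \cite{LTK} for arbitrary sensors. A bank of $k+1$ Kalman filters suffices.
\item Theorem \ref{thm:sdp} turns both the old and the new bound into SDPs, with no rank assumptions.
\item Theorem \ref{thm:exact} shows that the new bound is the exact minimum sum rate for identical sensors and any vector plant.
\item Theorem \ref{thm:gap} determines the whole rate region for degraded sensors, up to a constant depending only on $k$ and $m$.
\item Section \ref{sec:examples} gives counterexamples to Theorem \ref{thm:gap} without degradedness, and to the sufficiency of linear policies for the tighter bound of \cite[Remark 1]{LTK}.
\end{itemize}

Several ingredients come from static source coding. Conditioning on a variable that makes the encoders independent is the method of Wagner and Anantharam \cite{WA}, and its covariance form follows Wang, Chen, and Wu \cite{WCW}. Decoding only a sum of messages is due to K\"orner and Marton \cite{KM}, with Gaussian versions in \cite{KP,Wag}. Paying a constant for an independent copy of a noise is in the spirit of Zamir \cite{Zam}.

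\textbf{Notations.} Subscripts index time and superscripts index sensors. We write $[a,b]=\{a,\dots,b\}$, $[t]=[1,t]$, and $\bar S=[k]\setminus S$. A process without a time index is its stacked trajectory over $[T]$, and a matrix acting on trajectories is \emph{causal} if it is block lower triangular. Logarithms are binary, $|X|$ is the determinant, and
\[
I(x\to y\Vert z)=\sum_{t=1}^T I(x_{[t]};y_t|y_{[t-1]},z_{[t]}).
\]
A \emph{whitening} of a Gaussian vector is a standard normal vector with the same linear span. For linear functions $\alpha,\beta$ of a vector $\xi$, let $\Pi[\alpha|\beta]$ be the value of $\Cov(\alpha|\beta)$ when $\xi\sim\cN(0,\Pi)$. This generalized Schur complement is the least of the matrices $\Cov(\alpha-L\beta)$, so it is monotone and concave in $\Pi\succeq0$.

\textbf{Organization.} Section \ref{sec:problem} states the problem. Sections \ref{sec:lb} and \ref{sec:sdp} give the lower bound, the linear policy, and the SDP. Section \ref{sec:tight} states the tightness results, and Section \ref{sec:examples} contains the examples. The longer proofs are in Section \ref{sec:proofs}, and three supporting lemmas are in the Appendix.

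\section{Problem Formulation}\label{sec:problem}

For $t\in[T]$ and $i\in[k]$, the plant and the sensors obey
\begin{equation}
x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad y^i_t=C^i_tx_t+v^i_t,
\end{equation}
with $x_t\in\mathbb R^n$ and $u_t\in\mathbb R^m$. The vectors $x_1$, $w_t$, and $v_t^{[k]}$, $t\in[T]$, are independent, centered, and Gaussian, and $V^i_t=\Cov v^i_t$. Any covariance may be singular, and the noises of different sensors may be correlated.

As in \cite{KH}, we allow $N$ independent copies of the system to share the encoders and the decoder. The model of \cite{LTK} is $N=1$. A \emph{code} operates as follows.
\begin{itemize}
\item \textbf{Encoder} $i$ draws a word $a^i_t$ of a binary prefix code from a kernel that depends on $(y^i_{[t]},a^i_{[t-1]})$.
\item \textbf{Decoder}: it draws $u_t$ from a kernel that depends on $(a^{[k]}_{[t]},u_{[t-1]})$.
\end{itemize}
In a \emph{feedback code}, all parties also share independent randomness, and the encoders speak in the order $1,\dots,k$ within each step. Each kernel and codebook may then depend on the shared randomness and on all earlier codewords and controls.

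\begin{defn}[Rates and Cost]
With $l(\cdot)$ the codeword length and $Q_t,U_t\succ0$,
\[
R_i=\frac1{NT}\sum_{t=1}^T\E\, l(a^i_t),\qquad
J=\frac1T\sum_{t=1}^T\E\big[\|x_{t+1}\|^2_{Q_t}+\|u_t\|^2_{U_t}\big],
\]
where $J$ is averaged over the copies.
\end{defn}

\begin{defn}[Rate Region]
A vector $R$ lies in $\cR^*(d)$ if, for every $\epsilon>0$, there are $N$ and a code without feedback with rates at most $R_i+\epsilon$ and $J\le d+\epsilon$.
\end{defn}
This set is closed and upward closed. It is convex because the copies can be divided between two codes.

Let $\Gamma^*$ be the set of all policies $\mathbb P(u_t|y^{[k]}_{[t]},u_{[t-1]})$ for one copy. A policy is \emph{linear} if $u_t$ is a linear function of these variables plus fresh Gaussian noise. For $0=\lambda_0\le\lambda_1\le\dots\le\lambda_k$, the bound of \cite{LTK} is $T\sum_i\lambda_iR_i\ge\mathcal B(\lambda,d)$, where
\begin{equation}\label{eq:old}
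\mathcal B(\lambda,d)=\inf_{\Gamma^*,\,J\le d}\ \sum_{i=1}^k(\lambda_i-\lambda_{i-1})\,I(y^{[i,k]}\to u\Vert y^{[i-1]}).
\end{equation}
Terms with zero coefficient are omitted.

We use the standard reduction to estimation. Set $P_T=Q_T$ and
\[
\Lambda_t=B_t^\top P_tB_t+U_t,\quad K_t=-\Lambda_t^{-1}B_t^\top P_tA_t,\quad
P_{t-1}=Q_{t-1}+A_t^\top P_tA_t-K_t^\top\Lambda_tK_t.
\]
Let $\bar x_t,\bar y_t^i$ be the state and observations produced by the same noises with zero control. Then $x_t-\bar x_t$ and $y^i_t-\bar y^i_t$ are fixed linear functions of $u_{[t-1]}$. Define
\[
\theta_t=\Lambda_t^{1/2}K_t\bar x_t,\qquad \hat\theta_t=\Lambda_t^{1/2}\big(u_t-K_t(x_t-\bar x_t)\big).
\]
The map $u_{[t]}\mapsto\hat\theta_{[t]}$ is a linear bijection, so a policy can be described by $\hat\theta$ in place of $u$. Completing squares and using orthogonality gives
\begin{equation}\label{eq:cost}
TJ=\eta+\sum_t\E\|\theta_t-\hat\theta_t\|^2
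=Td_0+\sum_t\E\big\|\E[\theta_t|\bar y^{[k]}_{[t]}]-\hat\theta_t\big\|^2 .
\end{equation}
The constants $\eta$ and $d_0$ do not depend on the policy, and $d_0$ is the optimal cost with unlimited rates. We take $d>d_0$.

\section{Lower Bound and the Sufficient Linear Policy}\label{sec:lb}

\subsection{Lower Bound}

For $S=[k]$, the bound of \cite{LTK} treats the encoders as a single one. To keep track of their separation, we divide the randomness into a common part and $k$ private parts.

\begin{defn}[Splitting]
A splitting is a standard normal vector $\xi=(\xi^0,\xi^1,\dots,\xi^k)$ such that each trajectory $\bar y^i$ is a linear function of $(\xi^0,\xi^i)$. It is jointly Gaussian with the system noises, and the randomization of a policy is independent of both. Blocks may be empty.
\end{defn}

In the \emph{trivial} splitting, $\xi=\xi^0$ whitens $\bar y^{[k]}$. If the sensor noises are independent, the \emph{natural} splitting has $\xi^0$ whitening $\bar x$ and $\xi^i$ whitening $v^i$. For a process $g$, put
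\[
\phi_S(g)=\sum_{t=1}^T I(\xi^0,\xi^{\bar S};g_t|g_{[t-1]},\bar y^{\bar S}_{[t]}).
\]
For a policy in $\Gamma^*$, causality and the chain rule give
\begin{equation}\label{eq:split}
I(y^S\to u\Vert y^{\bar S})=\sum_t I(\xi;u_t|u_{[t-1]},\bar y^{\bar S}_{[t]})
=\phi_S(u)+I(\xi^S;u|\xi^0,\xi^{\bar S}).
\end{equation}
The last term vanishes for the trivial splitting.

The \emph{transcript} of a feedback code is $\tau_t=(a^1_t,\dots,a^k_t,u_t)$, with the shared randomness placed at the front of $\tau_1$.

\begin{thm}[Lower Bound]\label{thm:lb}
Fix a splitting and a feedback code, and let $\xi$ collect all $N$ copies. Then $\xi^1,\dots,\xi^k$ are conditionally independent given $(\xi^0,\tau)$, and for every $S\subseteq[k]$,
\[
NT\sum_{i\in S}R_i\ \ge\ \phi_S(\tau)+\sum_{i\in S}I(\xi^i;\tau|\xi^0).
\]
\end{thm}
\begin{proof}
Let $\tau^{<i}_t$ be the whole transcript before $a^i_t$. Given $\tau^{<i}_t$, the observations $y^i_{[t]}$ are a function of $\bar y^i_{[t]}$, hence of $(\xi^0,\xi^i)$. So the law of $\tau$ given $\xi$ has a density $\prod_i p_i(\xi^0,\xi^i,\tau)$ with respect to a measure not involving $\xi$. Here $p_i$ is the product of the kernels of encoder $i$. This proves the conditional independence. Next,
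\begin{align*}
NT\sum_{i\in S}R_i&\ge\sum_t\sum_{i\in S}H(a^i_t|\tau^{<i}_t)
\ge\sum_t\sum_{i\in S}I(\xi;a^i_t|\tau^{<i}_t,\bar y^{\bar S}_{[t]})\\
&\stackrel{(a)}{=}\sum_tI(\xi;\tau_t|\tau_{[t-1]},\bar y^{\bar S}_{[t]})
=\phi_S(\tau)+I(\xi^S;\tau|\xi^0,\xi^{\bar S}).
\end{align*}
The first inequality is the prefix code bound. Step $(a)$ holds because every other entry of $\tau_t$ is independent of $\xi$ given $\bar y^{\bar S}_{[t]}$ and the preceding transcript. The private parts are independent given $\xi^0$ and also given $(\xi^0,\tau)$, so the last term equals $\sum_{i\in S}I(\xi^i;\tau|\xi^0)$.
\end{proof}

\subsection{Linear Policies Are Sufficient Without Full Observation}

For $i\in[0,k]$, let $\hat x^i_t=\E[x_t|y^{[i]}_{[t]},u_{[t-1]}]$ under the policy in use.

\begin{thm}[Sufficient Linear Policy]\label{thm:linear}
Let the sensors be arbitrary.
\begin{enumerate}
\item[(a)] Every policy in $\Gamma^*$ of finite cost can be replaced by a linear policy without increasing $J$ or any of the quantities $I(y^S\to u\Vert y^{\bar S})$, $S\subseteq[k]$.
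\item[(b)] For \eqref{eq:old}, it suffices to consider policies of the form
\begin{equation}\label{eq:kalman}
u_t=K_t\hat x^0_t+\sum_{i=1}^kF^i_t(\hat x^i_t-\hat x^{i-1}_t)+h_t,
\end{equation}
with $F^i_t\in\mathbb R^{m\times n}$ and independent Gaussian noises $h_t$.
\end{enumerate}
\end{thm}
\begin{proof} See Section \ref{pf:linear}. \end{proof}

\begin{remark}
Under \eqref{eq:kalman}, the tower property shows that $\E[u_t|y^{[i]}_{[t]},u_{[t-1]}]$ is a function of $\hat x^0_t,\dots,\hat x^i_t$. Hence the estimates are updated recursively by $k+1$ Kalman filters of dimension $n$. If the sensors jointly determine the state, then $\hat x^k_t=x_t$ is a function of $y^{[k]}_t$, and the other estimates do not involve $y^k$. The last encoder is then memoryless, which is \cite[Theorem 2]{LTK}.
\end{remark}

\section{Semidefinite Programming for Multiple Sensors}\label{sec:sdp}

Fix a splitting for one copy. The following matrices depend only on the system and the splitting. Let $Y_t$ be the orthogonal projection with $Y_t\xi=\E[\xi|\bar y^{[k]}_{[t]}]$, and write $\E[\theta_t|\bar y^{[k]}_{[t]}]=\Theta_t\xi$. For $t\in[T]$, let $e^S_t$ whiten the innovation of $\bar y^{\bar S}_t$ given $\bar y^{\bar S}_{[t-1]}$. Let $e^S_{T+1}$ whiten the innovation of $(\xi^0,\xi^{\bar S})$ given $\bar y^{\bar S}_{[T]}$. Write $e^S_{[t]}=E^S_t\xi$.

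Let $\cR(d)$ be the set of $R$ for which there are symmetric matrices $\Pi_t,\Delta^i,X^S_t$ satisfying, for all $t\in[T]$ and nonempty $S\subseteq[k]$,
\begin{subequations}\label{eq:sdp}
\begin{align}
&I\succeq\Pi_1\succeq\dots\succeq\Pi_T\succeq\diag(0,\Delta^1,\dots,\Delta^k),\quad\Delta^i\succ0,\label{c1}\\
&(I-Y_t)(I-\Pi_t)=0,\label{c2}\\
&\textstyle\sum_t\Tr(\Theta_t\Pi_t\Theta_t^\top)\le T(d-d_0),\label{c3}\\
&E^S_{t+1}\Pi_t(E^S_{t+1})^\top\succeq\diag(0,X^S_t),\quad X^S_t\succ0,\label{c4}\\
&\textstyle T\sum_{i\in S}R_i\ge-\frac12\sum_t\log|X^S_t|-\frac12\sum_{i\in S}\log|\Delta^i|.\label{c5}
\end{align}
\end{subequations}
Here $\Delta^i$ has the dimension of $\xi^i$, and $X^S_t$ that of $e^S_{t+1}$. As usual in this literature, we call such a log-determinant program an SDP. The largest $X^S_t$ allowed by \eqref{c4} is a Schur complement. So the first term on the right of \eqref{c5} may be replaced by the convex function
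\[
f_S(\Pi)=-\frac12\sum_{t=1}^T\log\big|\Pi_t[e^S_{t+1}|e^S_{[t]}]\big|\in[0,\infty].
\]

\begin{thm}[SDP]\label{thm:sdp}
Let the sensors be arbitrary.
\begin{enumerate}
\item[(a)] For every splitting, the rates of every feedback code with $J\le d$ lie in $\cR(d)$. Moreover, $\cR^*(d)\subseteq\cR(d)$.
\item[(b)] For the trivial splitting, $\mathcal B(\lambda,d)$ is the minimum of $\sum_i(\lambda_i-\lambda_{i-1})f_{[i,k]}(\Pi)$ subject to \eqref{c1}--\eqref{c3}.
\item[(c)] For every splitting and every $R\in\cR(d)$, we have $T\sum_i\lambda_iR_i\ge\mathcal B(\lambda,d)$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $\xi(\nu)$ be the splitting vector of copy $\nu$, and let $\xi^0$ collect all the common parts. Put
\[
\Pi_t(\nu)=\E\Cov(\xi(\nu)|\tau_{[t]}),\qquad\Delta^i(\nu)=\E\Cov(\xi^i(\nu)|\xi^0,\tau).
\]
Conditioning reduces expected covariance. With the conditional independence in Theorem \ref{thm:lb}, this gives the chain in \eqref{c1}. The vector $(I-Y_t)\xi(\nu)$ is independent of $\tau_{[t]}$, which gives \eqref{c2}. Let $\Pi_t,\Delta^i$ be the averages over $\nu$. They satisfy \eqref{c3} by \eqref{eq:cost}.

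Information about independent copies is at least the sum of the informations about each copy. We apply this to the identity in Lemma \ref{lem:cov}, and then use \eqref{eq:rd} and convexity:
\[
\phi_S(\tau)\ge\sum_\nu f_S(\Pi(\nu))\ge Nf_S(\Pi),\qquad
I(\xi^i;\tau|\xi^0)\ge-\frac12\sum_\nu\log|\Delta^i(\nu)|\ge-\frac N2\log|\Delta^i|.
\]
Theorem \ref{thm:lb} now gives $R\in\cR(d)$. For bounded $R$, the matrices $X^S_t$ and $\Delta^i$ lie between $I$ and a positive multiple of $I$. By compactness, $\{(R,d):R\in\cR(d)\}$ is closed, so $\cR^*(d)\subseteq\cR(d)$.

(b) For a policy in $\Gamma^*$ with $J\le d$, the matrices $\Pi_t=\E\Cov(\xi|u_{[t]})$ satisfy \eqref{c1}--\eqref{c3} for the same reasons. By \eqref{eq:split} and Lemma \ref{lem:cov}, $I(y^S\to u\Vert y^{\bar S})\ge f_S(\Pi)$ for all $S$. Conversely, Lemma \ref{lem:real} turns every feasible $\Pi$ into a linear policy with $J\le d$ and $I(y^S\to u\Vert y^{\bar S})\le f_S(\Pi)$ for all $S$. The minimum is attained by the same compactness argument.

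(c) For the policy of Lemma \ref{lem:real}, \eqref{eq:split} and \eqref{eq:private} give $I(y^S\to u\Vert y^{\bar S})\le T\sum_{i\in S}R_i$. Add these inequalities for $S=[i,k]$ with weights $\lambda_i-\lambda_{i-1}$.
\end{proof}

\begin{remark}
Part (b) answers the question in \cite[Section IV]{LTK}. It uses only $k$ subsets and matrices of order $O(T)$, so its size is polynomial. With $k=2$ and $\lambda_1=0$, it also extends the finite-horizon convex formulation of \cite{LK} from scalar to vector systems.
\end{remark}

\section{Tightness of the Lower Bound}\label{sec:tight}

In this section, the noises of different sensors are independent and $\cR(d)$ refers to the natural splitting.

\subsection{Identical Sensors}

\begin{thm}[Exact Sum Rate]\label{thm:exact}
Suppose $C^i_t=C_t$ and $V^i_t=V_t$ for all $i$, and let $y^{\av}=\frac1k\sum_iy^i$. Then
\begin{equation}\label{eq:exact}
\min_{R\in\cR^*(d)}\sum_iR_i=\min_{R\in\cR(d)}\sum_iR_i
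=\frac1T\min\big[I(x\to u)+k\,I(y^{\av}\to u\Vert x)\big].
\end{equation}
The last minimum is over linear policies with $J\le d$ that use the sensors only through $y^{\av}$. Feedback does not lower this value. For $N=1$, a feedback code attains cost $d$ with a sum rate at most $k(0.255m+1)$ above it.
\end{thm}
\begin{proof} See Section \ref{pf:exact}. \end{proof}

\subsection{Degraded Sensors}

\begin{condition}[Degraded Sensors]\label{con:deg}
For $i<k$ and $t\in[T]$, there is a matrix $D^i_t$ such that $C^i_t=D^i_tC^{i+1}_t$ and $D^i_tV^{i+1}_t(D^i_t)^\top\preceq V^i_t$.
\end{condition}

For nonsingular noises, this says that $(C^i_t)^\top(V^i_t)^{-1}C^i_t$ is nondecreasing in $i$. After relabeling, it therefore holds for every scalar plant with time-invariant sensors of this kind. It also holds for any two sensors of which the second observes the state exactly, as in the two-encoder experiment of \cite{LTK}.

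\begin{thm}[Rate Region Within a Constant]\label{thm:gap}
Under Condition \ref{con:deg}, for every plant, horizon, and $d>d_0$,
\[
\cR(d)+\kappa\,(1,\dots,1)\ \subseteq\ \cR^*(d)\ \subseteq\ \cR(d),\qquad
\kappa=\frac m2\big(k\log(4k^3)+\log(432k)\big).
\]
\end{thm}
\begin{proof} See Section \ref{pf:gap}. \end{proof}

\section{Examples}\label{sec:examples}

We take $T=m=1$ and write $D=d-d_0$. Any target $\theta=f^\top x_1$ can occur: let $Q_1=I$, $U_1=1$, let $B_1$ be the first unit vector, and let the first row of $A_1$ be $-\sqrt2f^\top$.

\smallskip\noindent\textit{1) The gain over \eqref{eq:old} can approach a factor of $k$:}
Let $\theta=x_1\sim\cN(0,1)$ and $y^i=x_1+v^i$, with independent noises of variance $V>0$. Put $P=D+V/(V+k)$ and assume $P\le1$. Then \eqref{eq:exact} equals
\[
\frac12\log\frac1P-\frac k2\log\Big(1-\frac Vk\Big(\frac1P-1\Big)\Big),
\]
the classical CEO sum rate \cite{Ooh,PTR}. With unit weights, \eqref{eq:old} is the remote rate-distortion function of $y^{\av}$. That is the same expression with $k/2$ replaced by $1/2$. The ratio tends to $k$ as $D\to0$.

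\smallskip\noindent\textit{2) Linear policies fail for the tighter bound of \cite{LTK}:}
Remark 1 of \cite{LTK} bounds $TR_1$ by $I(y^1\to u\Vert a^2)$, and the conclusion of that paper asks whether linear policies suffice for it. If encoder 2 is not charged, it can send $y^2$ itself and nothing is gained. We therefore read the question as concerning
\[
\lambda_1I(y^1\to u\Vert a^2)+\lambda_2I(y^2\to a^2),\qquad\lambda_2>0.
\]
The effect found by Krithivasan and Pradhan \cite{KP} gives a negative answer, even under full observation.

Let $x_1=(\alpha,\beta)$ have independent entries of variances $1$ and $\sigma^2$. Take $y^1=\alpha+\beta$, $y^2=\beta$, $\theta=\alpha$, and $D=1/2$. Suppose $a^2$ is linear in $y^2$ plus Gaussian noise, and let $p=\Cov(\beta|a^2)$. Even given $(y^1,a^2)$, the error is $p/(1+p)$. So $p\le1$, and the objective is at least $\lambda_2\log\sigma$.

Now let $a^i=\lfloor2y^i\rfloor\bmod32$, and let $\hat\theta$ be half the residue of $a^1-a^2$ in $[-16,15]$. The absolute error is below $1/2$ when $|\alpha|\le7$, and at most $|\alpha|+8$ otherwise. So the mean square error is below $1/2$. The objective is at most $5(\lambda_1+\lambda_2)$ for every $\sigma$.

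\smallskip\noindent\textit{3) Condition \ref{con:deg} cannot be dropped:}
Let $x_1=(\alpha,\beta)\sim\cN(0,I)$, and take
\[
y^1=\alpha,\qquad y^2=\beta,\qquad y^3=\alpha+\beta,\qquad\theta=\alpha-\beta,\qquad D<2.
\]
Since $y^1+y^2=y^3$, no observation depends on a private part in any splitting. Let $c$ be $\theta$ plus Gaussian noise with $\Cov(\theta|c)=D$, and take $\Pi_1=\Cov(\xi|c)$ and $\Delta^i=I$. Then $f_S(\Pi)=\phi_S(c)\le\frac12\log(2/D)$. It vanishes for $|S|=1$, because two sensors determine the state. So the point $R_1=R_2=R_3=\frac14\log(2/D)$ lies in $\cR(d)$ for every splitting.

Consider any code with mean square error at most $D$, and put $a=(a^1,a^2)$. Given $a$, the vectors $\alpha,\beta\in\mathbb R^N$ are independent, with bounded densities and finite variances. In this example, let $\hh$ denote differential entropy per copy minus $\frac12\log2\pi\mathrm e$, and set $\zeta=\hh(\alpha|a)+\hh(\beta|a)$. Then
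\begin{gather*}
\zeta\ge-R_1-R_2,\qquad \hh(\alpha-\beta|a)\le R_3+\tfrac12\log D,\\
\hh(\alpha+\beta|a)=\zeta+1-\hh(\alpha-\beta|a,\alpha+\beta)\ge\zeta+1-\tfrac12\log D .
\end{gather*}
The last step holds because $a^3$ is generated from $\alpha+\beta$. The sum-difference inequality \cite{MK} states that independent random vectors with finite entropies satisfy $\hh(\alpha+\beta)+\hh(\alpha)+\hh(\beta)\le3\hh(\alpha-\beta)$. Applying it given $a$ yields
\[
2R_1+2R_2+3R_3\ge2\log(1/D)+1.
\]
At the point above, the left side is $\frac74\log(2/D)$. The distance from $\cR(d)$'s point to $\cR^*(d)$ is therefore unbounded as $D\to0$. Sumset converses were used by Etkin and Ordentlich \cite{EO} for interference channels, and by Sun \cite{Sun} for distributed linear computation over finite fields. This example is a Gaussian instance of that idea.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:linear}}\label{pf:linear}

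Part (a) was shown in the proof of Theorem \ref{thm:sdp}(b), with $d$ equal to the cost of the given policy.

For (b), start from a linear policy $\hat\theta$ with fresh noises $h_s$. We work in the Hilbert space of centered jointly Gaussian variables. The $s$th term of $I(y^{[i+1,k]}\to u\Vert y^{[i]})$ is
\[
I(\bar y^{[k]}_{[s]};\hat\theta_s|\cK),\qquad\cK=\spn(\bar y^{[i]}_{[s]},\hat\theta_{[s-1]}).
\]
This is the information across an additive Gaussian channel with noise $h_s$. For fixed $\Cov h_s$, it is nondecreasing in $\Cov(\hat\theta_s|\cK)$.

We modify the policy for $t=1,\dots,T$ in turn. Let $\cH^i=\spn(\bar y^{[i]}_{[t]},\hat\theta_{[t-1]})$. The projection of $\bar x_t$ on $\cH^i\ominus\cH^{i-1}$ is $\hat x^i_t-\hat x^{i-1}_t$. Define $\cZ^i$ by the orthogonal decomposition
\[
\cH^i=\cH^{i-1}\oplus\spn(\hat x^i_t-\hat x^{i-1}_t)\oplus\cZ^i,
\]
and let $\pi$ be the projection on $\cZ=\bigoplus_{i=1}^k\cZ^i$. Then $\pi\cH^i\subseteq\cH^i$. The space $\cZ$ is orthogonal to $\hat\theta_{[t-1]}$ and to $\bar x_t$. Hence it is orthogonal to $\theta_s$ for $s\ge t$, and to $\bar y^{[k]}_s$ for $s>t$.

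Put $\hat\theta'_s=(1-\pi)\hat\theta_s$. Nothing changes for $s<t$. For $s\ge t$, we have $\pi\hat\theta_s\in\cH^k$, so $\spn(\bar y^{[k]}_{[s]},\hat\theta_{[s-1]})$ is unchanged. Thus $\hat\theta'$ is a linear policy with the same noises $h_s$. Its cost is no larger, since $\theta_s-\hat\theta'_s=(1-\pi)(\theta_s-\hat\theta_s)$. If $\cK'$ is the new conditioning space, the facts above give $(1-\pi)\cK\subseteq\cK'$. Therefore
\[
\Cov(\hat\theta'_s|\cK')\preceq\Cov\big((1-\pi)(\hat\theta_s-\E[\hat\theta_s|\cK])\big)\preceq\Cov(\hat\theta_s|\cK),
\]
and no term of \eqref{eq:old} increases.

Now $\hat\theta'_t-h_t$ lies in $\cH^0\oplus\bigoplus_i\spn(\hat x^i_t-\hat x^{i-1}_t)$. Replace its $\cH^0$ component by $\E[\theta_t|\cH^0]$, keeping all later outputs as the same random variables. This changes no information term and does not raise the cost. In terms of $u_t$, the result is \eqref{eq:kalman}. Later modifications leave steps $1,\dots,t$ intact. \qed

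\subsection{Proof of Theorem \ref{thm:exact}}\label{pf:exact}

The first quantity in \eqref{eq:exact} is at least the second by Theorem \ref{thm:sdp}(a), with or without feedback. We close the cycle of inequalities.

Use the same whitening for every $v^i$, and put $\bar\xi=k^{-1/2}\sum_{i=1}^k\xi^i$. For a policy that uses only $y^{\av}$, the bracket in \eqref{eq:exact} equals
\begin{equation}\label{eq:bracket}
I(\xi^0;u)+k\,I(\bar\xi;u|\xi^0).
\end{equation}
Let $R\in\cR(d)$, and take the policy of Lemma \ref{lem:real}. It has $I(\xi^0;u)=\phi_{[k]}(u)\le f_{[k]}(\Pi)$. By \eqref{c1},
\[
\Cov(\bar\xi|\xi^0,u)\succeq\Pi_T[\bar\xi|\xi^0]\succeq\frac1k\sum_i\Delta^i.
\]
Concavity of $\log|\cdot|$ gives $kI(\bar\xi;u|\xi^0)\le-\frac12\sum_i\log|\Delta^i|$. So \eqref{eq:bracket} is at most $T\sum_iR_i$. The differences $\bar y^i-\bar y^{\av}$ are independent of $(\xi^0,\bar\xi)$. Replacing them by an independent copy gives a linear policy that uses only $y^{\av}$ and has the same law of $(\xi^0,\bar\xi,u)$. Its cost is the same by \eqref{eq:cost}. Hence the second quantity is at least the third.

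Finally, take such a policy with \eqref{eq:bracket} finite. Write it in the normal form $c=F\bar y^{\av}+h$ of Lemma \ref{lem:real}. Let encoder $i$ send
\[
c^i=F\bar y^i+\sqrt k\,h^i,
\]
with independent standard normal $h^i$. We may identify $c$ with the average of the $c^i$, so the messages support cost $d$. The differences $c^i-c$ are independent of $(\xi^0,c)$, so $I(\xi^0;c^{[k]})=I(\xi^0;c)$. With $V=\diag(V_1,\dots,V_T)$,
\[
I(\xi^i;c^i|\xi^0)=\tfrac12\log|I+FVF^\top/k|=I(\bar\xi;c|\xi^0).
\]
Thus $I(\xi;c^{[k]})$ equals \eqref{eq:bracket}. Each message $c^i_t$ has one sender, so Lemma \ref{lem:code} achieves the sum rate $I(\xi;c^{[k]})/T$. It also gives the claim for $N=1$. \qed

\subsection{Proof of Theorem \ref{thm:gap}}\label{pf:gap}

Only the first inclusion remains. Fix $R\in\cR(d)$ and weights $\lambda_i\ge0$, in any order. Since $\cR^*(d)$ is closed, convex, and upward closed, it suffices to find $R'\in\cR^*(d)$ with
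\begin{equation}\label{eq:goal}
\sum_i\lambda_iR'_i\le\sum_i\lambda_i(R_i+\kappa).
\end{equation}
In each step, the scheme first describes a target down to the level of the sensor noise, using cheap encoders as far as possible. It then refines this description in $k$ layers, and each layer brings in one weaker sensor.

We use three elementary facts:
\begin{itemize}
\item[(F1)] $\Cov(z_1+\dots+z_j)\preceq j\sum_i\Cov z_i$;
\item[(F2)] for $X\succeq0$, the ratio $|X+Z|/|Z|$ is nonincreasing in $Z\succ0$;
\item[(F3)] $|\Cov z|=\prod_t|\Cov(z_t|z_{[t-1]})|$ for Gaussian $z$.
\end{itemize}
Stack $C^i,V^i,D^i$ block diagonally over time. For $i\le j$, put $D^{ij}=D^i\cdots D^{j-1}$, with $D^{jj}=I$. Then
\begin{equation}\label{eq:simulate}
D^{ij}\bar y^j=C^i\bar x+D^{ij}v^j,\qquad \Cov(D^{ij}v^j)\preceq V^i .
\end{equation}

Lemma \ref{lem:real} gives a linear policy of cost at most $d$. Its information is finite by \eqref{eq:split} and \eqref{eq:private}, so it has a normal form
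\[
c=\sum_iF^i\bar y^i+h=s+\sum_iF^iv^i+h,\qquad s=\sum_iF^iC^i\bar x .
\]
Put $G_i=\Cov(F^iv^i)$ and $\Omega=I+\sum_iG_i$. By \eqref{eq:private},
\[
\rho_i:=\tfrac12\log|I+G_i|=I(\xi^i;c|\xi^0,\xi^{[k]\setminus\{i\}})\le-\tfrac12\log|\Delta^i|.
\]
Write $\phi_j=\phi_{[j+1,k]}(c)$. Constraint \eqref{c5} gives
\begin{equation}\label{eq:have}
TR_i\ge\rho_i,\qquad \sum_{i>j}(TR_i-\rho_i)\ge\phi_j\quad(0\le j<k).
\end{equation}

\subsubsection{Ordering the noise contributions}
For $i<k$, let $\nu^i=\bar y^i-D^i\bar y^{i+1}=v^i-D^iv^{i+1}$, and put $p=\E[c|\nu^{[k-1]}]$. The values of $\nu^{[k-1]}$ after time $t$ are independent of $(c_t,\nu^{[k-1]}_{[t]})$, so $p$ is a causal function of $\nu^{[k-1]}$. Hence there are causal $\tilde F^i$ with
\[
c-p=\sum_i\tilde F^i\bar y^i+h=s+\sum_i\tilde F^iv^i+h .
\]
Put $\tilde G_i=\Cov(\tilde F^iv^i)$, $\Omega_0=I+\Cov p$, and $\Omega_i=\Omega_0+\tilde G_i$. Since $c-s-p$ is uncorrelated with every $\nu^i$,
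\[
\Omega=\Omega_0+\sum_i\tilde G_i,\qquad \tilde F^iV^i=\tilde F^{i+1}V^{i+1}(D^i)^\top .
\]
The second identity says that $\tilde G_i$ is the cross-covariance of $\tilde F^{i+1}v^{i+1}$ and $\tilde F^iD^iv^{i+1}$. By Cauchy--Schwarz and \eqref{eq:simulate}, $(z^\top\tilde G_iz)^2\le(z^\top\tilde G_{i+1}z)(z^\top\tilde G_iz)$ for every $z$. Therefore
\begin{equation}\label{eq:order}
\tilde G_1\preceq\dots\preceq\tilde G_k,\qquad\Omega\preceq k\Omega_k .
\end{equation}
The terms of $p=\sum_i(F^i-\tilde F^i)v^i$ are independent. So (F1) gives $\tilde G_i\preceq2G_i+2\Cov p$, and $\Omega_i\preceq3(\Omega_0+G_i)$. By (F2),
\begin{equation}\label{eq:rho}
\frac12\log\frac{|\Omega_i|}{|\Omega_0|}\le\rho_i+\frac{mT}2\log3 .
\end{equation}

\subsubsection{The refinement layers}
With fresh independent Gaussian noises $n^j$, define
\begin{align*}
g^j&=\sum_{i>j}\tilde F^i\bar y^i+\sum_{i\le j}\tilde F^iD^{ij}\bar y^j+n^j,& \Cov n^j&=\Omega_{j-1},\quad j\in[k],\\
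b=g^{k+1}&=\sum_i\tilde F^iD^{ik}\bar y^k+n^{k+1},&\Cov n^{k+1}&=\Omega .
\end{align*}
The senders of $g^j$ are the encoders in $[j,k]$, and encoder $k$ alone sends $b$. In step $t$, the order is $b_t,g^k_t,\dots,g^1_t$. These messages have the form required by Lemma \ref{lem:code}. Indeed, the innovation of $n^j_t$ serves as fresh noise, and $n^j_{[t-1]}$ is a linear function of $g^j_{[t-1]}$ and the senders' observations.

Both $g^1$ and $c$ equal $s$ plus Gaussian noise of covariance $\Omega$ independent of $\bar x$. By \eqref{eq:cost}, the decoder attains cost $d$ by using $g^1$ in place of $c$.

For $j<k$,
\[
g^j-g^{j+1}=\sum_{i\le j}\tilde F^iD^{ij}\nu^j+n^j-n^{j+1}.
\]
Since $\Cov\nu^j\preceq2V^j$, (F1) and \eqref{eq:order} bound its covariance by $2j^2\tilde G_j+\Omega_{j-1}+\Omega_j\preceq4k^2\Omega_j$. For $j=k$, the covariance is $\Omega_{k-1}+\Omega\preceq4k^2\Omega_k$. When $g^j_t$ is sent, the decoder knows $g^{j+1}_{[t]}$ and $g^j_{[t-1]}$. By (F3), the quantities $\iota$ of Lemma \ref{lem:code} for layer $j$ therefore sum over time to at most $\frac12\log(|4k^2\Omega_j|/|\Omega_{j-1}|)$.

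Encoder $i$ takes part in layers $1,\dots,i$, and each message has at most $k$ senders. Telescoping and \eqref{eq:rho} bound its total charge for these layers by
\begin{equation}\label{eq:fine}
\rho_i+\frac{mT}2\big(\log3+k\log(4k^3)\big).
\end{equation}

\subsubsection{The cost of $b$ given one sensor}
For $j\in[0,k]$, with $\bar y^0$ empty, define
\[
\Sigma_{j,t}=\Cov(b_t|b_{[t-1]},\bar y^j_{[t]}),\qquad
\psi_j=\frac12\sum_t\log|\Sigma_{j,t}|-\frac12\log|\Omega|.
\]
The matrix $\Sigma_{k,t}$ is the innovation covariance of $n^{k+1}$. So $\psi_k=0$, and $\Sigma_{k,t}\preceq\Sigma_{j,t}$ for all $j$. For $j<j'<k$, the process $b$ is independent of $v^j$ and $v^{j'}$. By \eqref{eq:simulate}, substituting $D^{jj'}\bar y^{j'}$ for $\bar y^j$ in a linear predictor of $b_t$ does not increase its error. Hence $\Sigma_{j,t}$ is nonincreasing in $j$. We claim that
\begin{equation}\label{eq:psi}
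\psi_j\le\phi_j+\frac{mT}2\log(18k),\qquad0\le j<k .
\end{equation}

Let $r_t=c_t-\E[c_t|c_{[t-1]},\bar y^{[j]}_{[t]}]$. Then $r=Lc-\sum_{i\le j}L^i\bar y^i$, where all matrices are causal and $L$ has identity diagonal blocks. The $r_t$ are independent. With $\Omega'=I+\sum_{i>j}G_i\preceq\Omega$, it follows that
\[
\phi_j=\frac12\log\frac{|\Cov r|}{|\Omega'|}.
\]
Put $r^0=Ls-\sum_{i\le j}L^iC^i\bar x$. The decomposition
\[
r=r^0+\sum_{i\le j}(LF^i-L^i)v^i+L\Big(\sum_{i>j}F^iv^i+h\Big)
\]
has independent terms, so $\Cov r\succeq L\Omega'L^\top$. Apply the same predictor to $b$, with sensor $j$ standing in for the weaker sensors:
\begin{align*}
r'&=Lb-\sum_{i\le j}L^iD^{ij}\bar y^j\\
&=\Big[r^0+\sum_{i\le j}(LF^i-L^i)D^{ij}v^j\Big]+L(b-s)-L\sum_{i\le j}F^iD^{ij}v^j .
\end{align*}
By (F1) and \eqref{eq:simulate}, the three terms have covariances at most $k\Cov r$, $(k+1)L\Omega L^\top$, and $kL\Omega L^\top$. Thus $\Cov r'\preceq9k(\Cov r+L\Omega L^\top)$. Both $r'_t-b_t$ and $r'_{[t-1]}$ are functions of $(b_{[t-1]},\bar y^j_{[t]})$, so $\Sigma_{j,t}\preceq\Cov(r'_t|r'_{[t-1]})$. Using (F3), $|L|=1$, and (F2),
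\[
\psi_j-\frac{mT}2\log(9k)
\le\frac12\log\frac{|\Cov r+L\Omega L^\top|}{|L\Omega L^\top|}
\le\frac12\log\frac{|\Cov r+L\Omega'L^\top|}{|L\Omega'L^\top|}
\le\phi_j+\frac{mT}2 .
\]
This proves \eqref{eq:psi}.

\subsubsection{Sharing the cost of $b$}
Let $\lambda^*_j=\min_{i\ge j}\lambda_i$ for $j\in[k]$, and $\lambda^*_0=0$. The set $\mathcal J=\{j\in[k]:\lambda_j=\lambda^*_j\}$ contains $k$. Define $b^0_t=\E[b_t|b_{[t-1]}]$, $b^k_t=b_t$, and
\[
b^j_t=\E[b_t|b_{[t-1]},\bar y^j_{[t]}]+\hat n^j_t,\qquad0<j<k,
\]
with fresh noise $\hat n^j_t\sim\cN(0,\Sigma_{j,t})$. Step $t$ begins with each encoder $j\in\mathcal J$ sending $b^j_t$, in increasing order of $j$. The last of these messages is $b_t$, and the refinement layers follow.

For every $j$, we have $\Cov(b^j_t-b_t)\preceq2\Sigma_{j,t}$. Let $j<j'$ be consecutive in $\{0\}\cup\mathcal J$. Then $\Cov(b^{j'}_t-b^j_t)\preceq8\Sigma_{j,t}$ by (F1). The decoder already knows $b^j_t$, and the fresh noise in $b^{j'}_t$ has covariance $\Sigma_{j',t}$. So encoder $j'$ is charged at most $\psi_j-\psi_{j'}+3mT/2$ in total. Apart from the terms $3mT/2$, the weighted sum of these bounds is
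\begin{align*}
\sum_{j=1}^k\lambda^*_j(\psi_{j-1}-\psi_j)&=\sum_{j=1}^k(\lambda^*_j-\lambda^*_{j-1})\psi_{j-1}\\
&\le\sum_i\lambda^*_i(TR_i-\rho_i)+\lambda_k\frac{mT}2\log(18k),
\end{align*}
by \eqref{eq:psi} and \eqref{eq:have}. Since $TR_i\ge\rho_i$, we may replace $\lambda_i^*$ by $\lambda_i$ in the last line. Adding \eqref{eq:fine} and applying Lemma \ref{lem:code} gives \eqref{eq:goal}, because $3\cdot8\cdot18=432$. \qed

\begin{remark}
If $V^k=0$, then $b=s+n^{k+1}$ can already replace $c$, and the refinement layers are not needed. Every message then has one sender. By Lemma \ref{lem:code}, a feedback code for a single plant satisfies \eqref{eq:goal} with $\kappa+0.255m+1$ in place of $\kappa$.
\end{remark}

\section{Conclusion}

Linear policies minimize the multi-sensor directed information bound for arbitrary sensors, and an SDP computes it. A stronger SDP gives the exact sum rate for identical sensors and the rate region within a constant for degraded sensors. For general sensors, no splitting gives a constant gap. Our achievability results use either many copies of the plant or, in the stated cases, feedback. For one plant without feedback we prove only lower bounds. The exact region for degraded sensors, a constant gap for two arbitrary sensors, and a single-letter form for the infinite horizon are not settled here.

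\appendix

We use the Gaussian rate-distortion bound: if $z$ is standard normal and some estimate of $z$ from $o$ has error second-moment matrix $X$, then
\begin{equation}\label{eq:rd}
I(z;o)\ge-\tfrac12\log|X| .
\end{equation}
Equality holds for the conditional mean when $(z,o)$ is Gaussian. The identity in the next lemma is a form of the conservation law of Massey and Massey \cite{MM}.

\begin{lemma}\label{lem:cov}
For any process $g$, with $\Pi_t=\E\Cov(\xi|g_{[t]})$,
\[
\phi_S(g)=\sum_{t=1}^TI(e^S_{t+1};g_{[t]},e^S_{[t]})\ge f_S(\Pi).
\]
Equality holds if $(\xi,g)$ is Gaussian.
\end{lemma}
\begin{proof}
Drop the superscript $S$. By the chain rule,
\[
\phi_S(g)=\sum_{t=1}^TI(e_{[T+1]};g_t|g_{[t-1]},e_{[t]})
=\sum_{1\le t\le s\le T}I(e_{s+1};g_t|g_{[t-1]},e_{[s]})
=\sum_{s=1}^TI(e_{s+1};g_{[s]}|e_{[s]}).
\]
All terms are nonnegative, so infinite values cause no difficulty. The identity follows because the $e_s$ are independent. Now estimate $e_{t+1}$ by
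\[
\E[e_{t+1}|g_{[t]}]+L\big(e_{[t]}-\E[e_{[t]}|g_{[t]}]\big).
\]
For the best $L$, the error matrix is $\Pi_t[e_{t+1}|e_{[t]}]$. In the Gaussian case, this estimate is the conditional mean. Apply \eqref{eq:rd}.
\end{proof}

\begin{lemma}[Realization]\label{lem:real}
If \eqref{c1}--\eqref{c3} hold, there is a linear policy with $J\le d$, $\Cov(\xi|u)\succeq\Pi_T$, and, for all $S$,
\begin{equation}\label{eq:private}
\phi_S(u)\le f_S(\Pi),\qquad I(\xi^S;u|\xi^0,\xi^{\bar S})\le-\frac12\sum_{i\in S}\log|\Delta^i| .
\end{equation}
Moreover, any linear policy with input $\bar y$ and $I(\bar y;u)<\infty$ has a \emph{normal form} $c=F\bar y+h$. Here $F$ is causal, $h\sim\cN(0,I_{mT})$ is independent of the system noises and of $\xi$, and $c_{[t]}$ is linearly equivalent to $u_{[t]}$ together with independent padding noise.
\end{lemma}
\begin{proof}
Set $\Pi_0=I$. Let $\hat\xi_t$ start at zero and have independent increments $\cN(0,\Pi_{t-1}-\Pi_t)$. Let $\xi$ be $\hat\xi_T$ plus an independent $\cN(0,\Pi_T)$ vector. Then $\xi$ is standard normal and $\Cov(\xi|\hat\xi_{[t]})=\Pi_t$.

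For $s\le t$, we have $\E[\xi\hat\xi_s^\top]=I-\Pi_s$, and \eqref{c2} gives $(I-Y_t)(I-\Pi_s)=0$. So $(I-Y_t)\xi$ is independent of $(Y_t\xi,\hat\xi_{[t]})$. Put $\hat\theta_t=\Theta_t\hat\xi_t$. The law of $\hat\theta_t$ given $(\xi,\hat\theta_{[t-1]})$ then depends on $\xi$ only through $\bar y^{[k]}_{[t]}$. These Gaussian kernels form a linear policy, and $J\le d$ by \eqref{eq:cost} and \eqref{c3}.

Since $u_{[t]}$ is a function of $\hat\xi_{[t]}$, we get $\Cov(\xi|u)\succeq\Pi_T$. Lemma \ref{lem:cov} likewise gives $\phi_S(u)\le\phi_S(\hat\xi)=f_S(\Pi)$. Monotonicity of Schur complements and \eqref{c1} give $\Cov(\xi^S|\xi^0,\xi^{\bar S},u)\succeq\diag(\Delta^i:i\in S)$. This completes \eqref{eq:private}.

For the normal form, write $\hat\theta_t=F_t\bar y_{[t]}+L_t\hat\theta_{[t-1]}+h_t$. A component of $\hat\theta_t$ along $\ker\Cov h_t$ is a function of $(\bar y_{[t]},\hat\theta_{[t-1]})$. Finite information forces it to be a function of $\hat\theta_{[t-1]}$ alone. Discard these components, subtract $L_t\hat\theta_{[t-1]}$, and normalize the noise. Then pad to dimension $m$ with pure noise.
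\end{proof}

\begin{lemma}[Coding]\label{lem:code}
Let $z_1,z_2,\dots\in\mathbb R^m$ be finitely many messages, with nondecreasing times $t_\mu$ and nonempty sender sets $S_\mu$. Suppose $z_\mu$ is a linear function of $(\bar y^{S_\mu}_{[t_\mu]},z_{[\mu-1]})$ plus fresh nonsingular Gaussian noise $h_\mu$. Suppose also that linear estimates $\hat\theta_t$ from the messages up to time $t$ have cost at most $d$ in \eqref{eq:cost}. Put
\[
\iota_\mu=I(\xi;z_\mu|z_{[\mu-1]})=\frac12\log\frac{|\Cov(z_\mu|z_{[\mu-1]})|}{|\Cov h_\mu|},\qquad
TR_i=\sum_{\mu:\,i\in S_\mu}\Big(\iota_\mu+\frac m2\log|S_\mu|\Big).
\]
Then $R\in\cR^*(d)$. If every message has one sender and the senders within each step are increasing, a feedback code with $N=1$ attains cost $d$ with at most $0.255m+1$ extra bits per message.
\end{lemma}
\begin{proof}
The decoder can add linear functions of earlier messages and can rescale. So assume
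\[
z_\mu=\sum_{i\in S_\mu}F^i_\mu\bar y^i_{[t_\mu]}+h_\mu,\qquad\Cov h_\mu=I.
\]
Fix $\epsilon>0$. By \cite{ZF}, there is a lattice in some $\mathbb R^\ell$ whose Voronoi cell has covariance $I$ under the uniform law, and log-volume at least $\ell(\frac12\log2\pi\mathrm e-\epsilon)$. Let $\mathbb L_\mu$ be the product of $m$ such lattices, scaled by $|S_\mu|^{-1/2}$.

\emph{An ideal system on $\ell$ copies.} Sender $i$ forms $F^i_\mu y^i_{[t_\mu]}$ from its actual observations. It adds a fresh shared dither $\delta^i$, uniform on the Voronoi cell of $\mathbb L_\mu$, and rounds to a lattice point $q^i$. The rounding error is uniform on the cell and independent of the system noises and all earlier variables. Suppose the decoder is handed $q=\sum_iq^i$. It subtracts $\sum_i\delta^i$ and the known effect of its past controls. The result $\tilde z_\mu$ is $\sum_iF^i_\mu\bar y^i_{[t_\mu]}$ plus the sum of the rounding errors.

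Whatever controls are applied, $(\bar x,\tilde z)$ has the second moments of $\ell$ independent copies of $(\bar x,z)$. The given linear estimates therefore have cost at most $d$. Clip their entries at a level so large that the cost is at most $d+\epsilon$.

Let $\mathcal F$ consist of the earlier sums and dithers. The vector $q-\sum_i\delta^i$ is an $\mathcal F$-measurable shift of $\tilde z_\mu$. Its residue modulo $\mathbb L_\mu$ is uniform, independent of $\mathcal F$, and determined by the current dithers $\delta$. Separate its differential entropy $\hh$ into the residue and the lattice part, and use the Gaussian maximum entropy bound:
\begin{equation}\label{eq:entropy}
H_\mu:=H(q|\mathcal F,\delta)\le\hh(\tilde z_\mu|\tilde z_{[\mu-1]})-\log\operatorname{vol}\mathbb L_\mu
\le\ell\Big(\iota_\mu+\frac m2\log|S_\mu|+m\epsilon\Big).
\end{equation}

\emph{Conveying the sum.} Run $M$ independent ideal systems, so that $N=M\ell$, and choose a prime $p\in[M,2M]$. Write the lattice points in integer coordinates. Following \cite{KM}, all senders of message $\mu$ multiply their stacked coordinates by the same uniformly random matrix over $\mathbb F_p$, with $\lceil M(H_\mu+2\epsilon)/\log p\rceil$ rows. Each sends the product, using at most $M(H_\mu+2\epsilon)+\log p+1$ bits. Adding the products gives the hash of the stacked $q$.

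The decoder searches among integer vectors with entries below $p/2$ in absolute value and conditional probability at least $2^{-M(H_\mu+\epsilon)}$ given $(\mathcal F,\delta)$. The true vector is on this list with probability tending to one, by the law of large numbers and Chebyshev's inequality, since $\E\|q\|^2<\infty$. The list has at most $2^{M(H_\mu+\epsilon)}$ elements, which are distinct modulo $p$. So a wrong element has the same hash with probability at most $2^{-M\epsilon}$.

The real system agrees with the ideal one until the first decoding error, and there are finitely many messages. The clipped estimates are bounded and $\theta$ is Gaussian, so errors add $o(1)$ to the cost as $M\to\infty$. All codewords have fixed length. We may therefore fix dithers and matrices whose cost is at most the average, which gives a deterministic code without feedback. Letting $\epsilon\to0$ proves $R\in\cR^*(d)$.

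For $N=1$, use the lattice $\sqrt{12}\,\mathbb Z$ and no clipping. Then \eqref{eq:entropy} holds with $\epsilon=\frac12\log(\pi\mathrm e/6)<0.255$. With feedback, the single sender knows $(\mathcal F,\delta)$, and a conditional Shannon code conveys $q$ with expected length at most $H_\mu+1$.
\end{proof}

\end{document}
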